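\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ques}[thm]{Question}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\DR}{{\mathcal{DR}}}
\newcommand{\Tot}{\operatorname{Tot}}

\begin{document}

\title{Homotopy groups of links of normal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $(0\in X)$ be a normal, complex algebraic singularity. Two homotopy types are attached to it. One is the {\it link} $L(X)$, the boundary of a small neighborhood of $0$. The other is $\DR(0\in X)$, the dual complex of the fiber over $0$ in a resolution where this fiber is a simple normal crossing divisor.

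Kapovich and Koll\'ar \cite{KK} proved that every finitely presented group is the fundamental group of the link of an isolated 3-fold singularity. Koll\'ar \cite[Thm.7]{K13} then constructed, for every connected finite complex $T$, a normal singularity whose dual complex is $T$ and whose link has fundamental group $\pi_1(T)$. In \cite{K14} he realized the dual complex by an isolated singularity of dimension $\dim T+1$. These results control the link only through its fundamental group.

\begin{prob}
Which higher homotopy groups, and more precisely which Postnikov sections, occur for links of normal singularities?
\end{prob}

A map is called {\it $k$-connected} if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. Our first result extends \cite[Thm.7]{K13} from $\pi_1$ to any range of homotopy groups.

\begin{thm}\label{A}
Let $T$ be a connected, finite cell complex and $k\geq 2$. There is a normal singularity $(0\in X)$ with the following properties.
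\begin{enumerate}
\item $\DR(0\in X)$ is homotopy equivalent to $T$.
\item There is a $k$-connected map $L(X)\to T$.
\item For every resolution $\pi:Y\to X$ and $i>0$, the sheaf $R^i\pi_*\OO_Y$ is $H^i(T,\C)$, supported at $0$.
\end{enumerate}
In particular, if $T$ is $\Q$-acyclic then $X$ is rational, hence Cohen--Macaulay.
\end{thm}

If only the link is prescribed, we can determine exactly how far its homotopy is arbitrary in each dimension.

\begin{thm}\label{B}
Let $T$ be a connected, finite cell complex and $n\geq 3$. There is a normal singularity $(0\in X)$ of dimension $n$, smooth in codimension $2$, and an $(n-1)$-connected map $L(X)\to T$.
\end{thm}

Thus the Postnikov $(n-2)$-types of links of $n$-dimensional normal singularities are exactly those of connected finite complexes. The case $n=3$ is the theorem of \cite{KK}. For no $n$ can the range be increased.

\begin{thm}\label{sharp}
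Let $G=(\Z/2*\Z/2)^n$ with $n\geq 3$. There is no normal algebraic singularity of dimension $n$ whose link has $\pi_1\cong G$ and $\pi_i=0$ for $2\leq i\leq n-1$.
\end{thm}

The examples for Theorem \ref{A}, and for Theorem \ref{B} with $n\geq 4$, are not isolated. One would like isolated examples in every dimension. We obtain these in dimension 4, the first case beyond \cite{KK}, and leave $n\geq 5$ open.

\begin{thm}\label{C}
For every connected, finite cell complex $T$ there is a normal, isolated singularity $(0\in X)$ of dimension $4$ and a $3$-connected map $L(X)\to T$. Thus $\pi_1$, $\pi_2$ and the first Postnikov invariant of the $7$-manifold $L(X)$ are those of $T$.
\end{thm}

The method of \cite{K11, KK, K13, K14} embeds a projective variety $Z$ as a divisor and contracts it to a point. We change it in two ways. First, we embed $Z$ with high codimension, so the link approximates $Z$. This is not enough, since $Z$ always carries an ample class. So we also let parts of $Z$ move out of the central fiber and contract these too. This kills the unwanted homotopy and creates singularities away from $0$.

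\subsection*{Content of the Sections}{\ }

Section \ref{s1} contains topological lemmas and Section \ref{s2} the general construction. Theorems \ref{A}, \ref{B}, \ref{sharp} and \ref{C} are proved in Sections \ref{s3}, \ref{s4}, \ref{s5} and \ref{s6} respectively. Two open questions are stated in Section \ref{s7}.

\section{Connectivity lemmas}\label{s1}

For a closed algebraic subset $V\subset \PP^p\times\C^b$, with coordinates $z$ on $\C^b$, set
$$
L(V):=V\cap(|z|=\epsilon)\quad\mbox{for } 0<\epsilon\ll1.
$$
If $p=0$ this is the link at $0$. We freely use the triangulability, local conic structure and curve selection theorems for semialgebraic sets. Nonempty spaces are $(-1)$-connected and all spaces are $(-2)$-connected.

\begin{say}[Gluing]\label{glue}
Take a map between two diagrams of the shape $A_1\leftarrow A_0\to A_2$. If it is $k$-connected on each of the three terms, then it is $k$-connected on the homotopy push-outs \cite[6.7.9]{tD}. Below, one of the two arrows is always the inclusion of a subpolyhedron, so we can use ordinary push-outs.
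\end{say}

From now on $T$ is a connected, finite simplicial complex with vertex set $I$. Its simplices are viewed as subsets $\sigma\subset I$.

\begin{lem}\label{cover}
Let $\Lambda=\bigcup_{\sigma\in T}\Lambda_\sigma$ be a union of compact semialgebraic sets such that $\Lambda_\sigma\cap\Lambda_\tau=\Lambda_{\sigma\cap\tau}$, where $\Lambda_\emptyset=\emptyset$. Let $g:\Lambda\to P$ be a map which is $k$-connected on each $\Lambda_\sigma$. Then there is a map $\mu:\Lambda\to T$ such that $\mu(\Lambda_\sigma)\subset\sigma$ and $(\mu,g):\Lambda\to T\times P$ is $k$-connected.

In particular, if each $\Lambda_\sigma$ is $(k-1)$-connected then $\mu$ is $k$-connected.
\end{lem}

Proof. Simplices are contractible, so $\mu$ can be defined on $\Lambda_\sigma$ by induction on $\dim\sigma$. For a subcomplex $K\subset T$ set $\Lambda_K=\bigcup_{\sigma\in K}\Lambda_\sigma$. If $K$ is a simplex then $\Lambda_K\to K\times P$ is $k$-connected by assumption. Otherwise $K$ is a union of two proper subcomplexes, and we use induction and (\ref{glue}). \qed

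\medskip

For $p=0$ the next result is the local Lefschetz theorem of Hamm \cite{Ham}. The proof follows \cite[Sec.5]{Mil}.

\begin{lem}\label{lef}
Let $V\subset\PP^p\times\C^b$ be a closed algebraic subset and $s$ a section of $\OO_{\PP^p}(e)|_V$ that vanishes on $V\cap(z=0)$. Set $H=(s=0)$. Assume that, over a neighborhood of $0\in\C^b$, the set $V\setminus H$ is smooth of pure dimension $m$. Then $L(H)\to L(V)$ is
\begin{enumerate}
\item $(m-2)$-connected if $p=0$ or $e>0$, and
\item $(m-p-2)$-connected in all cases.
\end{enumerate}
\end{lem}

Proof. Set $\rho=|z|^2$ and $\psi=\log\|s\|^2$, using the Fubini--Study metric. At a critical point of $\psi$ on the manifold $L(V)\setminus H$ we have $d\psi=\lambda\, d\rho$ on $V$ for some real $\lambda$.

We claim that $\lambda>0$ if $\epsilon$ is small. Otherwise curve selection gives an arc of such points with $\lambda\leq0$, starting on $(z=0)$. Near its starting point $\rho$ increases, so $\psi$ does not increase. This is impossible since $\psi$ tends to $-\infty$ at the starting point.

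The Hessian of $\psi|_{L(V)}$ at a critical point is the restriction of the Hessian of $\psi-\lambda\rho$. The Levi form of this function is $-e\,\omega_{FS}-\lambda\,\omega_{\C^b}$. It is negative definite in case (1), and always on the kernel of the projection to $\PP^p$. Set $q=m-1$ in case (1) and $q=m-p-1$ in case (2). The tangent space of $L(V)$ thus contains a complex subspace of dimension $q$ on which $\operatorname{Hess}(v)+\operatorname{Hess}(iv)<0$ for $v\neq0$. So the Hessian has at least $q$ negative eigenvalues.

This persists when we perturb $\psi$ to a Morse function. Hence $L(V)$ is obtained from $L(V)\cap(\|s\|\leq\delta)$ by attaching cells of dimension $\geq q$. For small $\delta$ the latter set deformation retracts to $L(H)$. \qed

\section{Construction of singularities}\label{s2}

\begin{say}[The data]\label{data}
Let $B\subset\PP^p$ be a smooth projective variety with homogeneous coordinates $x_j$, and set $A=\OO_B(1)$. Let $U$ be a vector space with coordinates $u$ and $M\subset B\times U$ a smooth, irreducible, closed subvariety. Let $S\subset M$ be a nonempty reduced subscheme, defined by sections $f_i\in H^0(M,F_i)$ where the $F_i$ are line bundles on $B$. We assume that
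\begin{enumerate}
\item every $A\otimes F_i$ is globally generated,
\item $S$ is invariant under the scalings of $U$, and
\item the nonempty fibers of $S\to U$ are connected.
\end{enumerate}
Let $R\subset U$ be the image of $S$ and $Z\subset S$ the fiber over $0$.

Let $\Lambda$ be obtained from $S\cap(|u|\leq1)$ by collapsing each fiber over the sphere $(|u|=1)$ to a point. If $j$ is a semialgebraic embedding of $B$ into a real vector space, then $(x,u)\mapsto\bigl((1-|u|)j(x),u\bigr)$ realizes $\Lambda$ as a compact semialgebraic set.
\end{say}

\begin{say}[The singularity]\label{constr}
The following is a variant of the generic embeddings of \cite{K11} and \cite[Sec.3]{K14}. Choose a basis $\{h_{il}\}$ of $H^0(B,A\otimes F_i)$. Take one copy of $A^{-1}$ for each pair $(i,l)$, with fiber coordinate $t_{il}$, and $a\geq1$ further copies. Let $t=(t_1,\dots,t_r)$ list all the fiber coordinates. In the total space over $M$ set
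$$
Y:=\bigl(f_i=\textstyle\sum_l t_{il}h_{il}\ \mbox{ for all } i\bigr)\subset\Tot_M\bigl((A^{-1})^{\oplus r}\bigr).
$$
Each $t_{il}$ occurs in only one equation. By (\ref{data}.1), $Y\to M$ is a bundle of affine spaces, so $Y$ is smooth and irreducible. The subscheme $(t=0)\subset Y$ is $S$. It has codimension $\geq a$.

The functions $x_jt_l$ and $u$ give a morphism $\phi:Y\to\C^b$, and $(x,\phi):Y\to\PP^p\times\C^b$ is a closed embedding. Outside $S$ the matrix $(x_jt_l)$ is nonzero and determines $x$. So $\phi$ is an embedding on $Y\setminus S$, while on $S$ it is the projection to $R$.

Set $X:=\operatorname{Spec}H^0(Y,\OO_Y)$. Then $X$ is normal and $\pi:Y\to X$ is a resolution. By (\ref{data}.3), the finite map $X\to\phi(Y)$ is a homeomorphism. We view $R$ as a subset of $X$. Thus $X\setminus R$ is smooth and $\pi^{-1}(0)=Z$.
\end{say}

\begin{prop}\label{link}
There is a $(2a-1)$-connected map $L(X)\to\Lambda$.
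\end{prop}

Proof. Set $Y_\epsilon=(|\phi|\leq\epsilon)\subset Y$ and $S_\epsilon=S\cap Y_\epsilon$. Both deformation retract to $Z$, so $S_\epsilon\to Y_\epsilon$ is a homotopy equivalence. Also $Y_\epsilon\setminus Z$ deformation retracts to $L(Y)$. Since $Z$ has real codimension $\geq2a$ in the manifold $Y_\epsilon$, the map $L(Y)\to Y_\epsilon$ is $(2a-1)$-connected. Now consider
$$
L(X)=L(Y)\cup_{L(S)}L(R)\ \longrightarrow\ Y_\epsilon\cup_{L(S)}L(R)\ \longleftarrow\ S_\epsilon\cup_{L(S)}L(R)\cong\Lambda.
$$
By (\ref{glue}) the first map is $(2a-1)$-connected and the second is a homotopy equivalence. \qed

\section{Links and dual complexes}\label{s3}

\begin{say}[Blowing up an arrangement]\label{arr}
Let $W$ be a smooth variety and $\mathcal C$ a finite set of irreducible closed subvarieties $C\subsetneq W$. Assume that $\mathcal C$ is closed under nonempty intersections and that, locally, its members are coordinate subspaces in a common coordinate system. Blow up the minimal members, then the birational transforms of the minimal remaining ones, and so on.

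By \cite[Thm.1.1]{Hu}, the result is smooth and the preimage of $\bigcup C$ is a simple normal crossing divisor with one component $E_C$ for each $C$. Moreover, a set of components has a common point iff it corresponds to a chain $C_0\subset\dots\subset C_j$.

Set $C_{j+1}=W$. In the local coordinates the blow-ups are toric and $\bigcap E_{C_i}$ is a single orbit closure. It is birational over $C_0$ to the fiber product of the projectivized normal bundles of $C_i\subset C_{i+1}$, restricted to $C_0$. So $\bigcap E_{C_i}$ is irreducible and maps onto $C_0$ with connected fibers. In particular, the dual complex is the complex of chains in $\mathcal C$.
\end{say}

\begin{say}[Proof of Theorem \ref{A}]
Choose $m$ and $a$ such that $2m>k$ and $2a>k$. Set $W=\C^I\oplus\C$. For $\sigma\in T$ let $W_\sigma=\C^\sigma\subset W$ and
$$
Q_\sigma=\PP(W_\sigma)^m\subset\PP(W)^m,\qquad U_\sigma=W_\sigma^m\subset U:=W^m.
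$$
Let $\beta:B\to\PP(W)^m$ be the blow-up (\ref{arr}) of the arrangement $\{Q_\sigma\}$ and $E\subset B$ the resulting divisor. Its dual complex is the barycentric subdivision of $T$.

Let $M\subset B\times U$ be the sum of the pull-backs of the $m$ tautological line bundles, and set $S=M|_E$. Thus $S$ is defined by one section of $F=\OO_B(E)$. We have $Z=E$ and $R=\bigcup U_\sigma$.

Take $u=(u_1,\dots,u_m)\in R$. The fiber of $S$ over $u$ is the $\beta$-preimage of a copy of $\bigcup_{\sigma:u\in U_\sigma}\PP(W_\sigma)^c$, where $c$ is the number of vanishing $u_j$. This union is connected, because either $u=0$ or there is a smallest $\sigma$ with $u\in U_\sigma$. Since $\beta$ has connected fibers, (\ref{data}.3) holds.

Embed $B$ by a line bundle $A$ so ample that $A(E)$ is globally generated and
$$
H^i(S,A^j)=0\quad\mbox{for all } i,j>0. \eqno{(*)}
$$
This is possible since $A$ is relatively ample for the projective morphism $S\to U$. Let $\pi:Y\to X$ be given by (\ref{constr}).

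\medskip
{\it The dual complex.} Locally the pair $(Y,Z)$ is the product of $(B,E)$ and of some $(\C^N,0)$. So (\ref{arr}) applies to the strata of $E$ as subvarieties of $Y$. We get a resolution of $X$ whose fiber over $0$ is a simple normal crossing divisor. Its dual complex is the second barycentric subdivision of $T$. This proves (1).

\medskip
{\it The link.} Let $\Lambda_\sigma\subset\Lambda$ be the image of the part of $S\cap(|u|\leq 1)$ lying over $Q_\sigma$. Then $\Lambda_\sigma\cap\Lambda_\tau=\Lambda_{\sigma\cap\tau}$. We obtain $\Lambda_\sigma$ from the unit sphere of $U_\sigma$ by attaching a bundle of real $2m$-dimensional discs along its boundary. The sphere has dimension $\geq 2m-1$, so $\Lambda_\sigma$ is $(2m-2)$-connected. Now (2) follows from (\ref{cover}) and (\ref{link}).

\medskip
{\it The direct images.} These do not depend on the resolution, and $X$ is affine, so we compute $H^i(Y,\OO_Y)$ for $i>0$. This module is supported on $R$.

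Since $S$ is a divisor on $M$, it has codimension $r$ in $Y$. Thus $t_1,\dots,t_r$ is a regular sequence generating its ideal $J$, and $J^j/J^{j+1}$ is a sum of copies of $A^j|_S$. The theorem on formal functions along $R$ and $(*)$ give
$$
H^i(Y,\OO_Y)\cong\varprojlim H^i(Y,\OO_Y/J^j)\cong H^i(S,\OO_S).
$$

The strata $S_c$ of $S$ correspond to chains $c=(\sigma_0\subset\dots\subset\sigma_j)$ in $T$. By (\ref{arr}), $S_c\to U_{\sigma_0}$ is a proper, surjective toric morphism with connected fibers. So $H^0(S_c,\OO)=\C[U_{\sigma_0}]$, and the higher cohomology vanishes by \cite[9.2.5]{CLS}. By Mayer--Vietoris, $H^*(S,\OO_S)$ is the cohomology of the complex $\bigoplus_c\C[U_{\sigma_0}]$.

This complex is graded by the monomials in $u$. Take a monomial and let $\tau$ be the set of coordinates of $W$ that it involves. Its summand is the cochain complex of the poset $\{\sigma\in T:\sigma\supset\tau\}$. If $\tau\neq\emptyset$, this poset is empty or has a smallest element, so it has no higher cohomology. The monomial $1$ contributes $H^*(T,\C)$. Thus $H^i(S,\OO_S)=H^i(T,\C)$ for $i>0$, and the coordinates $u$ act on it by zero. This proves (3). \qed
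\end{say}

\section{Links in a given dimension}\label{s4}

\begin{lem}\label{skel}
For $D\geq d\geq0$ let $K(D,d)$ be the set of unit vectors in $\C^D$ with at most $d$ nonzero coordinates. Then $K(D,d)$ is $(d-2)$-connected.
\end{lem}

Proof. This is clear if $d=0$ or $D=d$. Otherwise $K(D,d)$ is the union of $K(D-1,d)$ and of the join $K(D-1,d-1)*\Sp^1$. By induction both are $(d-2)$-connected and their intersection $K(D-1,d-1)$ is $(d-3)$-connected. \qed

\begin{say}[Proof of Theorem \ref{B}]
Set $d=n-3$, $B=\PP(\C^I)$, $U=(\C^d)^I$ and $M=B\times U$. For $\sigma\in T$ let $P_\sigma=\PP(\C^\sigma)$. Let $R_\sigma\subset(\C^d)^\sigma$ be the set of vectors with at most $d$ nonzero coordinates. Put
$$
S=\textstyle\bigcup_{\sigma\in T}P_\sigma\times R_\sigma.
$$
It is defined by polynomials $f_i(x,u)$ that are homogeneous in $x$. The fiber over $u\in R$ is $\bigcup_{\sigma:u\in R_\sigma}P_\sigma$, which is connected as before. Apply (\ref{constr}) with $a=n$.

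Here $\Lambda$ is the union of the joins $\Lambda_\sigma=P_\sigma*K(d|\sigma|,d)$, and $\Lambda_\sigma\cap\Lambda_\tau=\Lambda_{\sigma\cap\tau}$. The join of an $i$-connected and a $j$-connected complex is $(i+j+2)$-connected. Since $P_\sigma$ is simply connected, $\Lambda_\sigma$ is $(d+1)$-connected by (\ref{skel}). So (\ref{cover}) and (\ref{link}) give an $(n-1)$-connected map $L(X)\to T$.

It remains to lower the dimension. Set $N=\dim X\geq n$ and $X_N=\phi(Y)$. Cut $X_N$ successively by general linear combinations of the $x_jt_l$, to get
$$
X_N\supset X_{N-1}\supset\dots\supset X_n\supset R.
$$
The base locus of this linear system is $R$, which has dimension $n-3$. So $X_j$ has pure dimension $j$, and $X_j\setminus R$ is smooth by Bertini's theorem. By (\ref{lef}.1), $L(X_n)\to L(X_N)$ is $(n-1)$-connected.

The variety $X_N$ is analytically irreducible at every point, since its normalization is a homeomorphism. By the connectedness theorem \cite[XIII.2.1]{SGA2}, a subset of an irreducible $N$-dimensional germ defined by $N-n$ equations cannot be disconnected by removing a subset of dimension $<n-1$. Since $X_n$ is smooth outside $R$, it is analytically irreducible at every point. Thus the normalization of $X_n$ is homeomorphic to $X_n$, and it is the required singularity. \qed
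\end{say}

\section{The range is sharp}\label{s5}

The obstruction comes from weights, as in the work of Durfee and Hain \cite{DH} on isolated singularities.

For a variety $V$ and a compact subvariety $Z\subset V$, let $L(V,Z)$ be the boundary of a regular neighborhood of $Z$. Its rational cohomology is $H^*(Z,i^*Rj_*\Q)$, where $i$ and $j$ are the inclusions of $Z$ and of $V\setminus Z$. It carries a functorial mixed Hodge structure, compatible with cup products and with the exact sequences used below \cite{DS, Sai}.

\begin{lem}\label{wt}
\begin{enumerate}
\item $W_0H^i\bigl(L(V,Z),\Q\bigr)=0$ for $i\geq\dim V$.
\item If $(0\in X)$ is normal of dimension $\geq2$, then $H^1\bigl(L(X),\Q\bigr)$ has weights $\leq1$.
\end{enumerate}
\end{lem}

Proof. Discarding components, we may assume that $Z$ is nowhere dense in $V$. Take a resolution $V'\to V$ such that the preimage $Z'$ of $Z$ is a simple normal crossing divisor. There is an exact sequence
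$$
H^i(Z')\to H^i\bigl(L(V',Z')\bigr)\to H^{i+1}_{Z'}(V')\to H^{i+1}(Z').\eqno{(**)}
$$
The third term has weights $\geq i+1$, and $W_0H^i(Z')=0$ for $i>\dim Z'$. So (1) holds for $V'$.

Let $\Sigma\supset Z$ be a nowhere dense closed subset outside which $V'\to V$ is an isomorphism, and let $\Sigma'$ be its preimage. Then (1) follows by induction on the dimension from the Mayer--Vietoris sequence
$$
H^{i-1}\bigl(L(\Sigma',Z')\bigr)\to H^i\bigl(L(V,Z)\bigr)\to H^i\bigl(L(V',Z')\bigr)\oplus H^i\bigl(L(\Sigma,Z)\bigr).
$$

For (2) take $(V,Z)=(X,0)$ and argue as in \cite[Sec.7]{K13}. The map $L(V',Z')\to L(X)$ has connected fibers, so it is injective on $H^1$. The components of $Z'$ give a basis of $H^2_{Z'}(V')$. Their images in $H^2(Z')$ are independent by the negativity lemma \cite[3.39]{KM}. By $(**)$, $H^1\bigl(L(V',Z')\bigr)$ is a quotient of $H^1(Z')$, which has weights $\leq1$. \qed

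\begin{say}[Proof of Theorem \ref{sharp}]
Assume that $(0\in X)$ is such a singularity. The subgroup $\Z^n\subset G$ gives a cover $L_1\to L(X)$ with group $\Delta=(\Z/2)^n$. By the comparison theorem for $R^1j_*(\Z/2)$ \cite[XVI.4.1]{SGA4}, this cover is algebraic over a punctured \'etale neighborhood of $0$. Normalizing, we see that $L_1$ is the link of a normal algebraic singularity of dimension $n$ with a $\Delta$-action.

The representation of $\Delta$ on $H^1(L_1,\Q)=\Q^n$ is a sum of $n$ distinct characters. So each eigenline $\Q\xi_i$ is a mixed Hodge substructure. Being 1-dimensional, it has even weight, hence $\xi_i\in W_0$ by (\ref{wt}.2). Thus $\xi_1\cup\dots\cup\xi_n=0$ by (\ref{wt}.1).

On the other hand, the classifying map $L_1\to(\Sp^1)^n$ is $n$-connected, hence injective on $H^n$. So this product is nonzero, a contradiction. \qed
\end{say}

\section{Isolated 4-fold singularities}\label{s6}

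We first construct an example whose singular set is a line of ordinary double points. Then we smooth these away from the origin.

\begin{prop}\label{nodal}
There is a reduced algebraic set $X_2\subset\C^b$ of pure dimension $4$, analytically irreducible at $0$, and a line $0\in\Gamma\subset X_2$ such that, near $0$,
\begin{enumerate}
\item $X_2\setminus\Gamma$ is smooth,
\item along $\Gamma\setminus0$, $X_2$ is locally isomorphic to $(v_1^2+\dots+v_4^2=0)\times\C$, and
\item there is a $3$-connected map $L(X_2)\to T$.
\end{enumerate}
\end{prop}

Proof. {\it Step 1: one moving line.} Let $B=\PP^p=\PP\bigl((\C^2)^I\bigr)$, $P_\sigma=\PP\bigl((\C^2)^\sigma\bigr)$ and $Z=\bigcup_{\sigma\in T}P_\sigma$. Fix a vertex of $T$ and let $\ell\subset Z$ be the corresponding line. Set
$$
U=\C,\qquad M=B\times U,\qquad S=(Z\times0)\cup(\ell\times U).
$$
Apply (\ref{constr}) with $F_i=\OO(d_i)$, $d_i\geq 0$, and $a=p+2$. Here $\Gamma:=R$ is the $u$-axis.

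The maps $P_\sigma\to\PP^p$ are 3-connected. By (\ref{cover}) there is a 3-connected map $Z\to T\times\PP^p$ whose first component $\mu$ is constant on $\ell$. Thus $\pi_2(Z)=\pi_2(T)\oplus\Z[\ell]$.

We have $\Lambda=Z\cup_\ell(\ell*\Sp^1)$ and $\ell*\Sp^1\cong\Sp^4$. Attaching this sphere kills $[\ell]$ and has no other effect on $\pi_1$ and $\pi_2$. So $\mu$, extended by a constant, is a 3-connected map $\Lambda\to T$. By (\ref{link}) we get a 3-connected map $L(X)\to T$.

\medskip
{\it Step 2: the normal bundle.} For $u\neq0$ let $N$ be the restriction of the normal bundle of $S\subset Y$ to $\ell_u:=\ell\times\{u\}$. The $t_l$ generate the ideal $J$ of $S$. So $N^*(-1)$ is globally generated and the summands of $N$ have degree $\leq-1$. There is an exact sequence
$$
0\to T_{Y/M}|_{\ell_u}\to N\to\OO(1)^{p-1}\to0.
$$
The bundle $T_{Y/M}(1)|_{\ell_u}$ is the sum of $\OO^a$ and of the kernels of the maps
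$$
H^0\bigl(\PP^p,\OO(d_i+1)\bigr)\otimes\OO_\ell\to\OO_\ell(d_i+1).
$$
These maps are onto on global sections, so $H^1\bigl(\ell_u,N(1)\bigr)=0$. Therefore
$$
N\cong\OO(-1)^\alpha\oplus\OO(-2)^\beta .
$$
The $a$ extra variables split off, so $\alpha\geq p+2$. The rank and degree of $N$ determine $\alpha$ and $\beta$, which thus do not depend on $u$.

\medskip
{\it Step 3: removing the summands $\OO(-2)$.} For $j\geq2$ we have $H^1\bigl(\ell_u,(\operatorname{Sym}^jN^*)(-2)\bigr)=0$. By the theorem on formal functions, $R^1\pi_*\bigl(J^2(-2)\bigr)=0$ over $(u\neq0)$. Also $H^1\bigl(\ell_u,N^*(-2)\bigr)=0$. Since $X$ is affine,
$$
H^0\bigl(Y,J(-2)\bigr)\to H^0\bigl(\ell_1,N^*(-2)\bigr)=\C^\beta
$$
is onto. Choose a finite dimensional subspace that maps onto $\C^\beta$ and contains all the $t_l^2$. Its base locus is $S$. Let $Y_1\subset Y$ be the zero set of $\beta$ general members.

The partial intersections are smooth outside $S$. The differentials of the $\beta$ sections span the subbundle $\OO(2)^\beta\subset N^*$ for $u=1$, hence for all but finitely many $u$. So, over a punctured neighborhood of $0$, $Y_1$ is smooth of dimension $\alpha+2$, and the normal bundle of $S\subset Y_1$ is $\OO(-1)^\alpha$ on each $\ell_u$.

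By (\ref{lef}.2) the map $L(Y_1)\to L(Y)$ is $(\alpha+1-p)$-connected, hence 3-connected. Set $X_1=\phi(Y_1)$. Collapsing $\ell\times\Sp^1\to\Sp^1$ on both sides, we see from (\ref{glue}) that $L(X_1)\to L(X)$ is 3-connected.

\medskip
{\it Step 4: the flip.} Let $x_0,x_1$ be the coordinates on $\ell$. For a small $u\neq0$ choose $\tau_1,\dots,\tau_\alpha$ among the $t_l$ that generate the conormal bundle of $S\subset Y_1$ along $\ell_u$. The map $\bigl((x_0{:}x_1),\tau,u\bigr)$ is injective on $\ell_u$ and a local isomorphism along it. So it identifies a neighborhood of $\ell_u$ in $Y_1$ with one in
$$
\Tot_{\PP^1}\bigl(\OO(-1)^\alpha\bigr)\times\C.
$$
On this model every holomorphic function is a function of $u$ and of the $2\times\alpha$ matrix $(x_i\tau_j)$. The sections of $\OO(1)$ are generated by $x_0,x_1$, and those of $\OO(-1)$ by the $\tau_j$. Hence $X_1$ is locally $\bigl(\operatorname{rank}(x_i\tau_j)\leq1\bigr)\times\C$.

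Let $V\subset\PP^{r-1}\times\C^b$ be the closure of the image of $Y_1\setminus S$ under $(t,\phi)$. Then $V\to X_1$ is an isomorphism outside $\Gamma$. Over the above neighborhoods $V$ is the standard flip
$$
\Tot_{\PP^{\alpha-1}}\bigl(\OO(-1)^2\bigr)\times\C,
$$
where $\PP^{\alpha-1}\subset\PP^{r-1}$ is a linear subspace.

\medskip
{\it Step 5: cutting the flip.} Let $V_2\subset V$ be the zero set of $\alpha-2$ general bilinear forms in $t$ and $z$. These are sections of $\OO_{\PP^{r-1}}(1)$, and their linear system has base locus $(z=0)$. So $V_2$ is smooth of dimension 4 over a punctured neighborhood of $0$. By (\ref{lef}.1), $L(V_2)\to L(V)$ is 3-connected.

Let $X_2\subset X_1$ be the closure of the image of $V_2\setminus(z=0)$. For all but finitely many $u$ our forms cut $\PP^{\alpha-1}$ in a line. In the local model we can then take them as $\tau_3,\dots,\tau_\alpha$. Thus $X_2$ is locally the product of $\C$ and of the variety of $2\times2$ matrices of rank $\leq1$. This proves (1) and (2).

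We obtain $L(X_2)$ from $L(V_2)$ by collapsing the fibers of a $\PP^1$-bundle over the circle $L(\Gamma)$. Likewise $L(X_1)$ comes from $L(V)$ by collapsing a $\PP^{\alpha-1}$-bundle. Since $\PP^1\to\PP^{\alpha-1}$ is 3-connected, so is $L(X_2)\to L(X_1)$, by (\ref{glue}). This proves (3). Finally, $L(V_2)$ is a connected manifold, so $X_2$ is irreducible at $0$. \qed

\medskip

Theorem \ref{C} follows from (\ref{nodal}) and the next result. The proof perturbs an equation by high order terms, as in Iomdin's series \cite{Iom}. The use of a hypersurface to deform its normalization follows de~Jong and van~Straten \cite{dJvS}.

\begin{prop}\label{smooth}
Let $X_2$ be as in (\ref{nodal}). There is a normal, isolated singularity $(0\in X')$ of dimension $4$ and a $3$-connected map $L(X')\to L(X_2)$.
\end{prop}

Proof. {\it Step 1: the perturbation.} A general linear projection maps $X_2$ finitely and birationally onto a hypersurface $H_0=(f=0)\subset\C^5$. Only $0$ maps to $0$. The projection is an isomorphism over a neighborhood of the general point of the image of $\Gamma$, since $X_2$ has embedding dimension 5 there.

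Choose coordinates $z=(y_1,\dots,y_4,u)$ such that $\Gamma=(y=0)$. We work near $0$ and write $\Gamma^*=\Gamma\setminus0$. Then $f\in(y)^2$, and the $\partial f/\partial y_j$ generate the ideal $(y)$ at the general point of $\Gamma$. So there are a polynomial $c$ with $c(0,u)\not\equiv0$ and polynomial vector fields $\eta_i=\sum_ja_{ij}\partial/\partial y_j$ such that $\eta_i(f)=cy_i$.

Let $\kappa$ be the order of $c(0,u)$ at $u=0$ and set $K=2\kappa+2$. For $s\in[0,1]$ put
$$
f_s=f+su^Kc^2,\qquad H_s=(f_s=0),\qquad w_i=y_i+2su^K\eta_i(c).
$$
Then $\eta_i(f_s)=cw_i$.

If $w=0$ and $z\neq0$, then $u\neq0$ and $y=O(s|u|^K)$. Thus $f=O(s^2|u|^{2K})$, while $su^Kc^2$ has size $s|u|^{K+2\kappa}$. Therefore, on the family
$$
\mathcal H:=\textstyle\bigcup_s(H_s\setminus0)\times\{s\},
$$
$w$ vanishes only along $\Gamma^*\times\{0\}$. Where $w_i\neq0$, the holomorphic vector field
$$
\theta_i=\frac{\partial}{\partial s}-\frac{u^Kc}{w_i}\,\eta_i
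$$
annihilates $f_s$ and $u$.

Let $z\neq0$ be a singular point of $H_1$. Then $c(z)=0$, so $z\notin\Gamma$ and $z$ lies on every $H_s$. Along $\{z\}\times[0,1]$ the $\theta_i$ equal $\partial/\partial s$. Their flows show that the germ $(z\in H_s)$ does not depend on $s$. The normalization of $H_0$ is smooth over $z$. Hence the normalization $X'$ of $H_1$ is smooth over a punctured neighborhood of $0$.

\medskip
{\it Step 2: a vector field on $\mathcal H$.} The field $\theta=\sum|w_i|^2\theta_i/|w|^2$, viewed as a real vector field, is smooth on $(w\neq0)$. It is tangent to $\mathcal H$ and satisfies
$$
\theta(s)=1,\qquad\theta(u)=0,\qquad\theta(|w|^2)=O(|u|^K).
$$
We modify it near $\Gamma^*\times\{0\}$. There $H_s=(h=-s)$ where $h=f/(u^Kc^2)$.

Write $h=y^tQ(y,u)y$ with $Q$ symmetric. The matrix $Q_0=Q(0,u)$ is invertible for $u\neq0$ and meromorphic at $0$. The substitution $y'=(Q_0^{-1}Q)^{1/2}y$ gives $h=y'^tQ_0y'$ near $\Gamma^*$. Diagonalizing $Q_0$, we get coordinates $(v,u)$ such that $h=\sum v_i^2$, where each $v_i$ is defined up to sign. The field
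$$
\theta_0=\frac{\partial}{\partial s}-\frac1{2|v|^2}\sum_i\bar v_i\frac{\partial}{\partial v_i}
$$
is well defined, is tangent to $\mathcal H$ and annihilates $u$.

Write $v=v'+iv''$ with $v',v''$ real. Then $H_s$ is given by $v'\perp v''$ and $|v''|^2-|v'|^2=s$. The flow of $\theta_0$ preserves the directions of $v',v''$ and the product $|v'||v''|$. As $s\to0$ it collapses the 3-sphere $(v'=0)$ to $v=0$, and it is a homeomorphism elsewhere.

Patch $\theta_0$ and $\theta$ with a cut-off function on $\mathcal H$ that equals 1 near $\Gamma^*\times\{0\}$ and is supported where $v$ is defined, $c\neq0$ and $|w|<|u|$. Along the resulting flow $u$ is constant, and $|w|^2$ changes at a rate $O(|u|^2)$ whenever $|w|\geq|u|$. Since $|w|^2+|u|^2$ is comparable to $|z|^2$, the norm $|z|$ changes only by a bounded factor.

\medskip
{\it Step 3: comparing the links.} Flowing from $s=1$ to $s=0$ thus gives a proper map of germs $H_1\setminus0\to H_0\setminus0$. It is a homeomorphism over $H_0\setminus\Gamma$. The preimage of $\Gamma^*$ is a closed submanifold and an $\Sp^3$-bundle over $\Gamma^*$.

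The map is the identity on $(c=0)$. This set is nowhere dense in $H_0$ and $H_1$, and it contains their non-normal points. So the map respects local branches and lifts to a map $\Psi$ between the normalizations.

Let $N_\epsilon$ be the punctured $\epsilon$-neighborhood of $0\in X_2$. By (\ref{glue}), $\Psi^{-1}(N_\epsilon)\to N_\epsilon$ is 3-connected. Let $N'_\delta\subset X'$ be the punctured $\delta$-neighborhood of the preimage of $0$. Choose small radii such that
$$
N'_{\delta_2}\subset\Psi^{-1}(N_{\epsilon_2})\subset N'_{\delta_1}\subset\Psi^{-1}(N_{\epsilon_1}).
$$
Both composites of two consecutive inclusions are bijective on $\pi_i$ for $i\leq2$, hence so is each inclusion. Moreover $N'_{\delta_1}\to N_{\epsilon_1}$ is onto on $\pi_3$, since $\Psi^{-1}(N_{\epsilon_2})\to N_{\epsilon_1}$ factors through it.

So $N'_{\delta_1}\to N_{\epsilon_1}$ is 3-connected. In particular $X'$ has only one point over $0$, and we get the required map of links. \qed

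\section{Questions and problems}\label{s7}

\begin{ques}
Does Theorem \ref{B} hold with isolated singularities for $n\geq5$?
\end{ques}

The proof of (\ref{nodal}) needs the singular set to be a curve. The sections in Steps 3 and 5 then degenerate at only finitely many of its points, and these can be ignored near $0$.

\begin{ques}
If $n>\dim T$, can the singularity in Theorem \ref{B} be chosen to satisfy (\ref{A}.1) and (\ref{A}.3) as well?
\end{ques}

\begin{thebibliography}{SGA4}

\bibitem[CLS11]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math., vol.~124, Amer. Math. Soc., 2011.

\bibitem[dJvS90]{dJvS} T.~de~Jong and D.~van~Straten, \emph{Deformations of the normalization of hypersurfaces}, Math. Ann. \textbf{288} (1990), 527--547.

\bibitem[DH88]{DH} A.~Durfee and R.~Hain, \emph{Mixed Hodge structures on the homotopy of links}, Math. Ann. \textbf{280} (1988), 69--83.

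\bibitem[DS90]{DS} A.~Durfee and M.~Saito, \emph{Mixed Hodge structures on the intersection cohomology of links}, Compositio Math. \textbf{76} (1990), 49--67.

\bibitem[Ham71]{Ham} H.~Hamm, \emph{Lokale topologische Eigenschaften komplexer R\"aume}, Math. Ann. \textbf{191} (1971), 235--252.

\bibitem[Hu03]{Hu} Y.~Hu, \emph{A compactification of open varieties}, Trans. Amer. Math. Soc. \textbf{355} (2003), 4737--4753.

\bibitem[Iom74]{Iom} I.~Iomdin, \emph{Complex surfaces with a one-dimensional set of singularities}, Siberian Math. J. \textbf{15} (1974), 748--762.

\bibitem[KK14]{KK} M.~Kapovich and J.~Koll\'ar, \emph{Fundamental groups of links of isolated singularities}, J. Amer. Math. Soc. \textbf{27} (2014), 929--952.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Kol11]{K11} J.~Koll\'ar, \emph{New examples of terminal and log canonical singularities}, arXiv:1107.2864.

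\bibitem[Kol13]{K13} J.~Koll\'ar, \emph{Links of complex analytic singularities}, Surveys in Differential Geometry \textbf{18} (2013), 157--193.

\bibitem[Kol14]{K14} J.~Koll\'ar, \emph{Simple normal crossing varieties with prescribed dual complex}, Algebraic Geometry \textbf{1} (2014), 57--68.

\bibitem[Mil68]{Mil} J.~Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Stud., vol.~61, Princeton Univ. Press, 1968.

\bibitem[Sai90]{Sai} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 3}, Lecture Notes in Math., vol.~305, Springer, 1973.

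\bibitem[tD08]{tD} T.~tom~Dieck, \emph{Algebraic topology}, European Math. Soc., 2008.

\end{thebibliography}

\end{document}
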